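\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mypar}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Differentially Private PCA Down to the BBP Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
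We study differentially private principal component analysis when the number of samples is proportional to the dimension. Without privacy, the planted direction of a spiked covariance matrix can be estimated with nonvanishing correlation exactly when the spike exceeds the Baik--Ben Arous--P\'ech\'e (BBP) threshold. We show that pure $\eps$-differential privacy leaves this threshold in place, however small the constant $\eps$ is. Above the threshold, the best achievable correlation in dimension $d$ is $\Theta(\eps+d^{-1/2})$ for $\eps\le 1$, and it tends to the non-private optimum as $\eps$ grows. Both guarantees are attained by an algorithm that is private and runs in polynomial time on every input.
\end{abstract}

\section{Introduction}

Principal components are among the first statistics computed from a high-dimensional dataset, and the records in such a dataset often describe people. \emph{Differential privacy} \citep{DMNS06} limits what a released statistic can reveal about any one record, and a long line of work asks how accurately a principal component can be released under this constraint. For Gaussian data, the optimal error rate is now known up to logarithmic factors \citep{LKJO22,CXZ24}.

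A rate says little when the number of samples $n$ is comparable to the dimension $d$. In this regime the non-private theory is governed by a \emph{phase transition}. Suppose that the samples are drawn from $N(0,I+\beta\theta\theta^\top)$ for a unit vector $\theta$, and that $d/n\to\gamma$. The leading sample eigenvector has nonvanishing correlation with $\theta$ if $\beta>\sqrt\gamma$, and otherwise no estimator does. This is the \emph{BBP threshold} \citep{BBP05,Paul07}. A dataset just above it has no samples to spare: discarding a small constant fraction of the records pushes it below. Hence a private algorithm that loses even a constant factor in the sample size, or splits the sample into batches, has no guarantee there.

This leaves open whether privacy moves the threshold, and whether a private algorithm can reach its threshold efficiently. We answer both questions. We provide:
\begin{itemize}
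\item A polynomial-time $\eps$-differentially private estimator that has nonvanishing correlation with $\theta$ for every $\beta>\sqrt\gamma$ and every fixed $\eps>0$. The privacy guarantee is pure ($\delta=0$) and holds for all datasets.
\item The optimal dependence on the privacy parameter. For $\eps\le1$ the best possible correlation is $\Theta(\eps+d^{-1/2})$, with no logarithmic loss, and it is attained in polynomial time. As $\eps\to\infty$, the correlation of our estimator tends to that of non-private PCA.
\item A guarantee that uses no statistical model. It applies to any dataset whose top eigenvalue is separated from the rest of the spectrum and survives the deletion of a small fraction of the records.
\end{itemize}
To our knowledge, no private estimator, efficient or not, was previously shown to succeed throughout the regime $\beta>\sqrt\gamma$.

\mypar{Limits on the Correlation (Sections~\ref{sec:model} and~\ref{sec:limit}).}
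Under a uniform prior on $\theta$, PCA is the best non-private estimator, so nothing is possible at or below the threshold. Above it, a fingerprinting argument shows that privacy limits the correlation to $O(\eps+d^{-1/2})$. For fixed $\eps$, the bound is the same under $(\eps,\delta)$-privacy with $\delta=o(d^{-1/2})$.

\mypar{Private Estimation of a Stable Eigenvector (Section~\ref{sec:stable}).}
A rough calculation explains the design of our estimator. A random direction has correlation $m$ with the top sample eigenvector $u$ with probability about $e^{-m^2d/2}$. An exponential mechanism that scores a direction by the variance it captures rewards this correlation by a factor $e^{O(\eps m^2n)}$, which is too little when $\eps$ is small. A score that is \emph{linear} in $m$ gives a reward $e^{\Omega(\eps mn)}$, and this prevails up to $m\approx\eps n/d$ for every $\eps$.

To obtain such a score at a candidate $y$, we add a small multiple of $\ip{y}{v}$ to the variance captured by $v$ and maximize over $v$. The resulting value has gradient nearly parallel to $u$. We bound its sensitivity by allowing records to be down-weighted at a fixed price. The main difficulty is that $u$ and $-u$ are equally good, so the distribution we must sample from has two modes. Pure privacy requires us to sample from it accurately on \emph{every} dataset, including those with no spike or with several. We arrange the score so that its density is always the maximum of two mirror-image log-concave functions, which can be found in polynomial time.

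\mypar{Random Data (Section~\ref{sec:random}).}
Concentration of measure shows that the top eigenvalue of a random dataset survives adversarial deletions. This transfers the deterministic guarantee to the spiked model, to two-component Gaussian mixtures, and to Gaussian data with an arbitrary bounded covariance whose sample spectrum has an outlier.

\subsection{Related Work}

\mypar{Private PCA.}
Early algorithms were designed for arbitrary records of bounded norm \citep{CSS13,KT13,DTTZ14,HP14}. For Gaussian data their guarantees require on the order of $d^{3/2}$ samples or more. Under $(\eps,\delta)$-privacy, \citet{LKO22} obtained a nearly linear sample size in exponential time, and \citet{LKJO22} did so efficiently. \citet{CXZ24} determined the rates in the spiked model up to logarithmic factors. They assume that the spike exceeds a large multiple of the threshold, and their privacy guarantee holds with high probability under the model. Recent work removes the eigengap assumption \citep{EN26,GKTY26}, treats several components \citep{DS26}, and gives efficient pure-private estimators for structured problems such as subspace estimation \citep{Pure26}. These are guarantees on rates, stated up to constant or logarithmic factors, and guarantees of that form do not locate a threshold.

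\mypar{Privacy in High-Dimensional Limits.}
\citet{DTZ24} analyze private regression when $n$ is proportional to $d$. Closest in aim to our work, \citet{YD25} compute the limiting accuracy of the standard exponential mechanism for PCA, which has phase transitions of its own, and its limiting privacy loss on a given dataset. We instead ask what the best mechanism can achieve under the usual worst-case definition of privacy.

\mypar{Scores from Convex Programs.}
Our estimator is an exponential mechanism \citep{MT07} with a Gaussian base measure, as in \citet{GLL22}. Defining a low-sensitivity score by a convex program over fractional weights is a known technique, used for Lipschitz extensions by \citet{KNRS13} and for efficient pure-private estimation by \citet{HKM22,HKMN23}. Charging a fixed price for down-weighting is the dual form of clamping each record's contribution, as in the private tests of \citet{CKMSU19}. Related reweighting programs appear in robust PCA \citep{JLT20}. We cap our score by a distance to instability, an idea that goes back to \citet{DL09}. The new ingredients are the score itself and the proof that it splits into two log-concave pieces on every input.

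\section{The Spiked Model and Non-Private Estimation}\label{sec:model}

\subsection{The Optimal Correlation}

A dataset is a tuple $X=(x_1,\dots,x_n)$ of vectors in $\R^d$, where $d\ge2$. We write $M=\frac1n\sum_i x_ix_i^\top$, let $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ be its eigenvalues, and let $u$ be a unit top eigenvector. The Euclidean and operator norms are both denoted $\|\cdot\|$.

In the \emph{spiked covariance model} \citep{Joh01}, the records are i.i.d.\ from $N(0,I+\beta\theta\theta^\top)$, where $\beta>0$ and $\theta$ is an unknown unit vector. An estimator outputs a unit vector $\hat v$. The best correlation achievable under $\eps$-differential privacy (defined in Section~\ref{sec:dp}) is
\[
\opt_n(\eps)=\sup_{\hat v\ \eps\text{-DP}}\ \inf_{\|\theta\|=1}\ \big(\E_\theta\ip{\hat v}{\theta}^2\big)^{1/2}.
\]
We write $\opt_n(\infty)$ for the same quantity with no privacy constraint. A uniformly random guess achieves $d^{-1/2}$. For $\beta>\sqrt\gamma$, define
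\[
\omega=\left(\frac{1-\gamma/\beta^2}{1+\gamma/\beta}\right)^{1/2}.
\]
Our main result is the following. Its proof is completed in Section~\ref{sec:mainproof}.

\begin{theorem}[Optimal Private Correlation]\label{thm:main}
Fix $\beta,\gamma>0$, and let $n,d\to\infty$ with $d/n\to\gamma$.
\begin{enumerate}
\item If $\beta\le\sqrt\gamma$, then $\opt_n(\infty)\to0$.
\item If $\beta>\sqrt\gamma$, there are constants $c,C>0$, depending only on $\beta$ and $\gamma$, such that for all large $n$ and all $\eps\in(0,1]$,
\[
c\,(\eps+d^{-1/2})\le\opt_n(\eps)\le C\,(\eps+d^{-1/2}).
\]
\item If $\beta>\sqrt\gamma$, then $\opt_n(\infty)\to\omega$ and $\lim_{\eps\to\infty}\liminf_{n\to\infty}\opt_n(\eps)=\omega$.
\end{enumerate}
The lower bounds on $\opt_n(\eps)$ in (2) and (3) are attained by polynomial-time algorithms. In particular, for every fixed $\eps>0$ and $\beta>\sqrt\gamma$, a polynomial-time $\eps$-DP algorithm achieves $|\ip{\hat v}{\theta}|\ge c\min\{\eps,1\}$ with probability tending to one.
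\end{theorem}

The algorithms may depend on $\beta$ and $\gamma$, although upper and lower bounds on them that respect $\beta>\sqrt\gamma$ suffice. We do not determine the best constant in (2), and our constant $c$ tends to zero as $\beta$ approaches $\sqrt\gamma$.

\subsection{Non-Private Estimation}

We use one result from random matrix theory.

\begin{fact}[\citealp{BS06,Paul07,BGN12}]\label{fact:bbp}
In the spiked model with $d/n\to\gamma$, the following limits hold in probability. If $\beta>\sqrt\gamma$, then
\[
\lambda_1(M)\to(1+\beta)(1+\gamma/\beta)>(1+\sqrt\gamma)^2,\qquad\lambda_2(M)\to(1+\sqrt\gamma)^2,\qquad|\ip{u}{\theta}|\to\omega.
\]
If $\beta\le\sqrt\gamma$, then $\ip{u}{\theta}\to0$.
\end{fact}

The next observation is standard. It shows that PCA is the right benchmark.

\begin{proposition}[Optimality of PCA]\label{prop:pca}
In the spiked model, $\opt_n(\infty)^2=\E_\theta\ip{u}{\theta}^2$.
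\end{proposition}

\begin{proof}
By rotation invariance, the right side does not depend on $\theta$. Draw $\theta$ uniformly from the sphere. Its posterior density is proportional to $\exp\big(\frac{n\beta}{2(1+\beta)}\theta^\top M\theta\big)$. In an eigenbasis of $M$ this density is invariant under sign changes of the coordinates, so $\E[\theta\theta^\top\mid X]$ is diagonal. Exchanging coordinates $1$ and $j$ does not increase the density at points where $\theta_1^2\ge\theta_j^2$, so $\E[\theta_1^2\mid X]\ge\E[\theta_j^2\mid X]$. Thus $u$ maximizes $\E[\ip{v}{\theta}^2\mid X]$ over unit vectors $v$.
\end{proof}

\section{Differential Privacy and a Limit on the Correlation}\label{sec:limit}

\subsection{Differential Privacy}\label{sec:dp}

Two datasets in $(\R^d)^n$ are \emph{neighbors} if they agree in all but one position.

\begin{definition}[\citealp{DMNS06}]
A randomized algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-differentially private} if
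\[
\Pr[\mathcal A(X)\in E]\le e^\eps\Pr[\mathcal A(X')\in E]+\delta
\]
for all neighbors $X,X'$ and all events $E$. When $\delta=0$ we call it \emph{$\eps$-DP}.
\end{definition}

A function has \emph{sensitivity} $b$ if its values on neighbors differ by at most $b$. Adding Laplace noise of scale $b/\eps$ to such a function is $\eps$-DP. If $S(X,y)$ has sensitivity $b$ for each $y$, then sampling with density proportional to $e^{S(X,y)}$ relative to a fixed base measure is $2b$-DP \citep{MT07}. Privacy parameters add under adaptive composition.

When we discuss running time, we count arithmetic operations on real numbers and allow exact uniform and Laplace random variables. Convex programs and sampling problems are solved only approximately, and our proofs account for these errors.

\subsection{An Upper Bound in the High Privacy Regime}

\begin{theorem}[Privacy Limits the Correlation]\label{thm:limit}
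Let $\theta$ be uniform on the unit sphere, let $X$ follow the spiked model, and put $\beta'=\beta/\sqrt{1+\beta}$. Every $(\eps,\delta)$-differentially private estimator $\hat v$ satisfies
\[
\big(\E\ip{\hat v}{\theta}^2\big)^{1/2}\le\beta'\,\frac nd\,(e^\eps-1)+\left(\frac1d+\frac{2\beta'\delta n}{\sqrt d}\right)^{1/2}.
\]
\end{theorem}

The proof is a fingerprinting argument \citep{BUV14}, in the score-based form of \citet{CWZ23}. Integration by parts on the sphere writes $d\,\E\ip{\hat v}{\theta}^2-1$ as a sum of $n$ correlations between the output and a single record, and privacy bounds each of them. The details are in Appendix~\ref{app:limit}.

\section{Private Estimation of a Stable Eigenvector}\label{sec:stable}

In this section the dataset is deterministic. For a weight vector $w\in[0,1]^n$, let
\[
M_w=\frac1n\sum_{i=1}^n w_ix_ix_i^\top\qquad\text{and}\qquad r(w)=\sum_{i=1}^n(1-w_i).
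\]
We think of $r(w)$ as the number of records that $w$ deletes.

\begin{definition}[Stable Dataset]\label{def:stable}
Let $g,\eta\in(0,1]$ and $\zeta\in(0,10^{-5}]$. A dataset is \emph{$(g,\eta,\zeta)$-stable} if $\lambda_1(M)\le1$, $\lambda_1(M)-\lambda_2(M)\ge g$, and
\[
\lambda_1(M_w)\ge\lambda_1(M)-\zeta g\qquad\text{whenever } r(w)\le\eta n.
\]
\end{definition}

\begin{theorem}[Achievability on Stable Datasets]\label{thm:stable}
Let $\eps>0$, let $g,\eta,\zeta$ be as in Definition~\ref{def:stable}, and put
\[
\kappa=\frac{\eps\eta\zeta g\,n}{32\,d},\qquad s=\frac{\kappa}{\sqrt{1+\kappa}}.
\]
Algorithm~\ref{alg:main} is $\eps$-DP, and on every input it runs in time polynomial in $n,d,\eps,1/\eps,1/g,1/\eta$ and $1/\zeta$. If $X$ is $(g,\eta,\zeta)$-stable, then for every unit vector $\theta$, with probability at least $1-15\exp(-4\zeta s^2d)$ its output satisfies
\[
|\ip{\hat v}{\theta}|\ge\big(|\ip{u}{\theta}|-20\sqrt\zeta\big)\,\frac{s}{2+s}.
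\]
\end{theorem}

The three conditions in Definition~\ref{def:stable} play different roles.
\begin{itemize}
\item The bound $\lambda_1(M)\le1$ only fixes the scale.
\item The gap $g$ may be arbitrarily small. It affects the size of the correlation, but the theorem asks for no lower bound on $g$ in terms of $\eps$. This is what allows us to reach the BBP threshold.
\item The deletion condition excludes an eigenvalue that is created by a handful of records. No private algorithm could release the corresponding eigenvector.
\end{itemize}

Throughout this section and Appendix~\ref{app:stable} we use the parameters
\begin{equation}\label{eq:params}
\begin{gathered}
\rho=\zeta g,\qquad a=10^{-4}g,\qquad b=\frac\eps8,\qquad\alpha=\frac{b\eta n}{4},\\
R=2\sqrt{d+\alpha\rho},\qquad t=\frac\rho R,\qquad\xi=\frac{\min\{1,\eps\}}{8}.
\end{gathered}
\end{equation}
Note that $\rho\le a/10$ and $\alpha\rho=\kappa d$. We write $\ball$ for the centered ball of radius $R$ in $\R^d$, so that $\|ty\|\le\rho$ for $y\in\ball$.

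\begin{algorithm}[t]
\caption{Private top eigenvector}\label{alg:main}
\begin{algorithmic}[1]
\Require Dataset $X$ and parameters $\eps,g,\eta,\zeta$.
\State Replace every record with $\|x_i\|^2>n$ by $0$.\label{line:clip}
\State Compute $\Lambda$ from \eqref{eq:Lambda} to within $\min\{1/(\eta n),\rho/2\}$. Add $2\rho$ and Laplace noise of scale $6/(\eps\eta n)$. Let $\mu$ be the point of $[g,2]$ nearest to the result.\label{line:mu}
\State Draw $y$ from a density within a factor $e^{\pm\xi}$ of the density $\pi$ in \eqref{eq:pi}, using Proposition~\ref{prop:sample}.\label{line:sample}
\State \Return $\hat v=y/\|y\|$.
\end{algorithmic}
\end{algorithm}

Line~\ref{line:clip} maps neighbors to neighbors and leaves stable datasets unchanged, so from now on we assume that $\|x_i\|^2\le n$ for all $i$.

\subsection{Basic Facts about Reweighting}

All of our sensitivity bounds come from the following lemma.

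\begin{lemma}\label{lem:sens}
Let $\Phi$ map positive semidefinite matrices to $\R\cup\{+\infty\}$. Suppose that $\Phi(0)<\infty$ and that $\Phi(A)\le\Phi(A')$ whenever $A\preceq A'$. Then for every $c\ge0$, the function $X\mapsto\inf_{w\in[0,1]^n}\{c\,r(w)+\Phi(M_w)\}$ has sensitivity $c$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ differ in record $i$. Given $w$, let $w'$ be $w$ with its $i$th entry set to zero. Then $M_{w'}(X')=M_{w'}(X)\preceq M_w(X)$ and $r(w')\le r(w)+1$. The claim follows by symmetry.
\end{proof}

We will also use that $\lambda_1$ and $\lambda_1+\lambda_2$ are convex and nondecreasing in the order $\preceq$, since each is a maximum of functions $A\mapsto\mathrm{tr}(PA)$ over projections $P$.

\subsection{Initial Estimator}

The algorithm first locates the top eigenvalue, using the statistic
\begin{equation}\label{eq:Lambda}
\Lambda=\min_{w\in[0,1]^n}\left\{\lambda_1(M_w)+\frac{r(w)}{\eta n}\right\}.
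\end{equation}

\begin{lemma}\label{lem:mu}
The release of $\mu$ in Line~\ref{line:mu} is $(\eps/2)$-DP. If $X$ is stable, then with probability at least $1-e^{-2\kappa d}$,
\begin{equation}\label{eq:goodmu}
\lambda_1(M)\le\mu\le\lambda_1(M)+3\rho.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sens}, the computed value of $\Lambda$ has sensitivity $3/(\eta n)$. This gives privacy. Now let $X$ be stable. The objective in \eqref{eq:Lambda} equals $\lambda_1(M)$ at $w=\mathbf 1$, is at least $\lambda_1(M)-\rho$ when $r(w)\le\eta n$, and exceeds $1$ otherwise. Hence $\lambda_1(M)-\rho\le\Lambda\le\lambda_1(M)$. The noise exceeds $\rho/2$ in absolute value with probability $e^{-\eps\eta n\rho/12}=e^{-8\kappa d/3}$. Outside this event the noisy value lies in the interval \eqref{eq:goodmu}, which is contained in $[g,2]$.
\end{proof}

\subsection{The Score and Its Privacy}

Fix any $\mu\in[g,2]$, and define
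\begin{align*}
W&=\{w\in[0,1]^n:\ \lambda_1(M_w)\le\mu,\ \ \lambda_1(M_w)+\lambda_2(M_w)\le2\mu-g\},\\
D&=\min\{r(w):\ w\in[0,1]^n,\ \lambda_1(M_w)\le\mu-a\}.
\end{align*}
The convex set $W$ consists of reweightings with at most one eigenvalue near $\mu$. The number $D$ measures how many deletions are needed to leave no eigenvalue near $\mu$. Both sets of constraints are satisfied by $w=0$.

For a unit vector $h$, a symmetric matrix $A$ and a vector $z$, let
\[
H_h(A,z)=\max\big\{v^\top Av+\ip{z}{v}:\ \|v\|\le1,\ \ip{v}{h}\ge\tfrac12\big\}.
\]
We call the feasible set the \emph{cap} of $h$. If $A\succeq0$, the objective is convex, so the maximum is attained at a unit vector. The purpose of the cap is to choose between the two signs of the top eigenvector. For $y\in\ball$, define
\begin{equation}\label{eq:Sh}
S_h(y)=\min\Big\{\,b\big(D-\tfrac{\eta n}{2}\big),\ \ \min_{w\in W}\big[\,b\,r(w)+\alpha\big(H_h(M_w,ty)+\rho\big)\big]\Big\}.
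\end{equation}
Since $M_w\succeq0$ and $\|ty\|\le\rho$, the term $H_h(M_w,ty)+\rho$ is nonnegative. The score and the target density are
\begin{equation}\label{eq:pi}
S(y)=\sup_{\|h\|=1}S_h(y),\qquad\pi(y)\propto\exp\big(S(y)-\tfrac12\|y\|^2\big)\quad\text{on }\ball.
\end{equation}

\begin{proposition}[Privacy]\label{prop:privacy}
Algorithm~\ref{alg:main} is $\eps$-DP.
\end{proposition}

\begin{proof}
Fix $\mu$, $h$ and $y$. The function $H_h(\cdot,ty)$ is nondecreasing in $\preceq$, and the constraints that define $W$ and $D$ are preserved when the matrix decreases. Encode these constraints by the value $+\infty$. Lemma~\ref{lem:sens} then shows that both terms in \eqref{eq:Sh} have sensitivity $b$. Minima and suprema preserve this bound, so $S(y)$ has sensitivity $b$, and an exact sample from $\pi$ is $2b$-DP. The sampling error adds at most $2\xi$. Thus Line~\ref{line:sample} is $(\eps/2)$-DP for every $\mu$, and we conclude by Lemma~\ref{lem:mu} and composition.
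\end{proof}

\subsection{Efficient Sampling}

Taking a supremum over all $h$ made privacy immediate. We now show that one direction $h$ and its negative always suffice. This direction depends on the data, but it is used only to compute with $\pi$ and is never released.

Let $w^\circ\in W$ and the unit vector $h$ satisfy
\begin{equation}\label{eq:anchor}
r(w^\circ)\le\min_{w\in W}r(w)+\frac{\eta n}{2},\qquad h^\top M_{w^\circ}h\ge\lambda_1(M_{w^\circ})-a.
\end{equation}
The following is the main technical lemma of the paper. Its proof is in Appendix~\ref{app:structure}.

\begin{lemma}[Two Log-Concave Pieces]\label{lem:structure}
For every dataset, every $\mu\in[g,2]$ and every $h$ as in \eqref{eq:anchor}:
\begin{enumerate}
\item $S(y)=\max\{S_h(y),S_h(-y)\}$ for all $y\in\ball$.
\item $S_h(y)-\frac12\|y\|^2$ is concave on $\ball$.
\item Suppose that $\min_{W}r<D-\eta n/2$. Let $w\in W$ satisfy $r(w)<D$, and let $\|z\|\le\rho$. Then every unit maximizer $v$ in $H_h(M_w,z)$ lies within angle $5^\circ$ of $h$ and satisfies $v^\top M_wv\ge\lambda_1(M_w)-2\rho$.
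\end{enumerate}
\end{lemma}

The reason is that only weights with $r(w)<D$ affect the score. If two such weights in $W$ had very different top eigenvectors, their average would have a small top eigenvalue, contradicting the definition of $D$. So all relevant top eigenvectors lie near one line.

Let $\pi_+$ be the log-concave probability density on $\ball$ proportional to $\exp(S_h(y)-\frac12\|y\|^2)$. Since $S\ge S_h$, the normalizing constant of $\pi$ is at least that of $\pi_+$. Part (1) of the lemma therefore gives
\begin{equation}\label{eq:dominate}
\pi(y)\le\pi_+(y)+\pi_+(-y).
\end{equation}
To sample from $\pi$, we sample from $\pi_+$, choose a random sign, and correct by rejection. We prove the following in Appendix~\ref{app:sample}.

\begin{proposition}[Efficiency]\label{prop:sample}
For every dataset and every $\mu\in[g,2]$, one can sample from a density within a factor $e^{\pm\xi}$ of $\pi$ in the time allowed by Theorem~\ref{thm:stable}. The approximation of $\Lambda$ in Line~\ref{line:mu} can be computed in the same time.
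\end{proposition}

\subsection{Accuracy}

On a stable dataset, $S_h$ is a linear function plus a perturbation of much smaller slope. Put
\[
\sigma=\alpha t=\frac{s\sqrt d}{2},\qquad L=\sigma\sqrt{6\zeta}.
\]

\begin{lemma}\label{lem:linear}
Suppose that $X$ is stable and that \eqref{eq:goodmu} holds. For a suitable choice of the sign of $u$, the function $y\mapsto S_h(y)-\sigma\ip{u}{y}$ is $L$-Lipschitz on $\ball$.
\end{lemma}

\begin{proof}
If $r(w)\le\eta n$, then $\lambda_1(M_w)\ge\mu-4\rho>\mu-a$. Hence $D>\eta n$, and the first term in \eqref{eq:Sh} exceeds $b\eta n/2=2\alpha$. The vector $\mathbf 1$ lies in $W$, and its objective value in \eqref{eq:Sh} is at most $\alpha(1+2\rho)<2\alpha$. So the first term is never active, and the inner minimum may be restricted to
\[
W_0=\{w\in W: r(w)\le\eta n/2\}.
\]
Part (3) of Lemma~\ref{lem:structure} applies to every $w\in W_0$. One of $\pm u$ is a maximizer in $H_h(M,0)$. Indeed, part (3) places a maximizer $v$ within $5^\circ$ of $h$ with $v^\top Mv\ge\lambda_1(M)-2\rho$, and the gap then places $v$ within $1^\circ$ of $\pm u$. Choose the sign so that $u$ is within $5^\circ$ of $h$.

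Now let $w\in W_0$, let $y\in\ball$, and let $v$ be a unit maximizer in $H_h(M_w,ty)$. By part (3) and stability,
\[
v^\top Mv\ge v^\top M_wv\ge\lambda_1(M_w)-2\rho\ge\lambda_1(M)-3\rho.
\]
The gap gives $1-\ip{v}{u}^2\le3\rho/g=3\zeta$. Also $\ip{v}{u}>0$, since both vectors are within $5^\circ$ of $h$. Therefore $v$ belongs to the set $U$ of unit vectors within distance $\sqrt{6\zeta}$ of $u$. This set is contained in the cap of $h$, so
\[
S_h(y)-\sigma\ip{u}{y}=\min_{w\in W_0}\ \max_{v\in U}\ \Big[b\,r(w)+\alpha\,(v^\top M_wv+\rho)+\sigma\ip{v-u}{y}\Big].
\]
Each function in brackets is $L$-Lipschitz in $y$, and neither $W_0$ nor $U$ depends on $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Privacy and running time are Propositions~\ref{prop:privacy} and~\ref{prop:sample}. For accuracy, note that $4\zeta s^2d=\frac83L^2$. We may assume $L\ge1$, since otherwise the probability bound is vacuous. Condition on a value of $\mu$ that satisfies \eqref{eq:goodmu}.

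Extend the function in Lemma~\ref{lem:linear} to an $L$-Lipschitz function $F$ on $\R^d$. Let $N$ be the Gaussian law $N(\sigma u,I)$, and let $\tilde N$ be the probability measure with density proportional to $e^F$ relative to $N$. Then $\pi_+$ is $\tilde N$ conditioned on $\ball$. Write $\bar F=F-\E_NF$. Gaussian concentration gives $\E_Ne^{2\bar F}\le e^{2L^2}$, and Jensen's inequality gives $\E_Ne^{\bar F}\ge1$. By Cauchy--Schwarz, every event $E$ satisfies
\[
\tilde N(E)\le e^{L^2}N(E)^{1/2}.
\]
Consider the events
\[
E_1=\{\|y-\sigma u\|\ge\sqrt d+4L\},\qquad E_2=\{|\ip{y-\sigma u}{\theta}|\ge4L\}.
\]
We have $N(E_1)\le e^{-8L^2}$ and $N(E_2)\le2e^{-8L^2}$, so $\tilde N(E_1)\le e^{-3L^2}$ and $\tilde N(E_2)\le\sqrt2\,e^{-3L^2}$. Since $4L\le\sigma\le R/4$ and $\sqrt d\le R/2$, the complement of $E_1$ lies in $\ball$. Hence $\pi_+(E_1\cup E_2)\le3e^{-3L^2}$.

Put $m=|\ip{u}{\theta}|$ and $q=10\sqrt\zeta$, so that $4L\le q\sigma$. We may assume $m\ge2q$. Outside $E_1\cup E_2$,
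\[
\frac{|\ip{y}{\theta}|}{\|y\|}\ge\frac{(m-q)\sigma}{\sqrt d+(1+q)\sigma}\ge\frac{m-q}{1+q}\cdot\frac{\sigma}{\sqrt d+\sigma}\ge(m-2q)\,\frac{s}{2+s}.
\]
The resulting inequality is invariant under $y\mapsto-y$. By \eqref{eq:dominate}, it fails under $\pi$ with probability at most $6e^{-3L^2}$, and the sampler multiplies this by at most $e^{1/8}$. Finally, \eqref{eq:goodmu} fails with probability at most $e^{-2\kappa d}\le e^{-4\zeta s^2d}$, because $s^2\le\kappa$. The total is less than $15e^{-4\zeta s^2d}$.
\end{proof}

\section{Random Data: Achievability Down to the Threshold}\label{sec:random}

We now view $X$ as an $n\times d$ matrix. We say that $X$ is \emph{$K$-concentrated} if its rows are i.i.d.\ and
\[
\Pr\big[|f(X)-\E f(X)|\ge x\big]\le Ke^{-x^2/K}\qquad\text{for all }x>0,
\]
for every convex function $f$ that is $1$-Lipschitz in the Frobenius norm. Suppose that $x_i=A\chi_i$ for a fixed matrix $A$, where the coordinates of $\chi_i$ are independent and each is either standard Gaussian or supported in $[-1,1]$. Then $X$ is $K$-concentrated with $K$ depending only on $\|A\|$. This follows from Gaussian concentration, applied conditionally on the bounded coordinates, and Talagrand's inequality \citep{Led01}.

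For such data the deletion condition comes for free. The proof of the next lemma is in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:delete}
For all $K,\rho>0$ there is $\eta\in(0,1]$ with the following property. If $X$ is $K$-concentrated, then with probability at least $1-2Ke^{-\eta n}$, either $\lambda_1(M)>1$, or $\lambda_1(M_w)\ge\lambda_1(M)-\rho$ for all $w$ with $r(w)\le\eta n$.
\end{lemma}

\begin{theorem}[Achievability on Random Data]\label{thm:random}
Fix positive constants $K,B,g,\Gamma$ and $0<m'<m\le1$. Let $n,d\to\infty$ with $d\le\Gamma n$, let $X$ be $K$-concentrated, and let $\theta$ be a unit vector, which may depend on $X$. Suppose that with probability tending to one,
\[
\lambda_1(M)\le B,\qquad\lambda_1(M)-\lambda_2(M)\ge g,\qquad|\ip{u}{\theta}|\ge m.
\]
There are $c,\eps_0>0$ and a choice of scale and parameters for Algorithm~\ref{alg:main}, all depending only on the fixed constants, such that:
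\begin{enumerate}
\item For every $\eps\in(0,1]$, we have $|\ip{\hat v}{\theta}|\ge c\eps$ with probability at least $1-15e^{-c\eps^2d}-o(1)$. The $o(1)$ term does not depend on $\eps$.
\item For $\eps=\eps_0$, we have $|\ip{\hat v}{\theta}|\ge m'$ with probability tending to one.
\end{enumerate}
\end{theorem}

\begin{proof}
After dividing the records by $\sqrt B$ and adjusting $K$ and $g$, we may assume that $B=1$. Choose $\zeta\le10^{-5}$ with $20\sqrt\zeta\le(m-m')/2$, and take $\eta$ from Lemma~\ref{lem:delete} with $\rho=\zeta g$. Then $X$ is $(g,\eta,\zeta)$-stable with probability $1-o(1)$. In Theorem~\ref{thm:stable} we have
\[
|\ip{u}{\theta}|-20\sqrt\zeta\ge\frac{m+m'}{2},\qquad\kappa\ge\frac{\eta\zeta g}{32\Gamma}\,\eps.
\]
Both $s$ and $s/(2+s)$ are increasing in $\kappa$. For $\eps\le1$ they are at least a constant multiple of $\eps$, which gives (1). As $\eps\to\infty$ we have $s/(2+s)\to1$, which gives (2).
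\end{proof}

\subsection{The Spiked Covariance Model}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) and the limit of $\opt_n(\infty)$ in part (3) follow from Fact~\ref{fact:bbp} and Proposition~\ref{prop:pca}. The upper bound in part (2) is Theorem~\ref{thm:limit} with $\delta=0$, since $e^\eps-1\le2\eps$ for $\eps\le1$.

Let $\beta>\sqrt\gamma$. The records have the form $(I+\beta\theta\theta^\top)^{1/2}\chi_i$ with $\chi_i$ standard Gaussian. By Fact~\ref{fact:bbp}, the hypotheses of Theorem~\ref{thm:random} hold for every $m<\omega$. They hold uniformly in $\theta$, by rotation invariance. Part (1) of that theorem proves the last sentence of Theorem~\ref{thm:main}, where for $\eps>1$ we run the algorithm with $\eps=1$.

Take a constant $C_0$ with $15e^{-cC_0^2}\le1/4$. If $C_0d^{-1/2}\le\eps\le1$ and $n$ is large, the algorithm has correlation at least $c\eps$ with probability at least $1/2$. If $\eps<C_0d^{-1/2}$, a random unit vector achieves $d^{-1/2}\ge(\eps+d^{-1/2})/(C_0+1)$. This proves the lower bound in part (2). The running time is polynomial because Algorithm~\ref{alg:main} is used only when $1/\eps=O(\sqrt d)$.

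Finally, $\opt_n(\eps)$ is nondecreasing in $\eps$ and is at most $\opt_n(\infty)$. So part (3) follows from part (2) of Theorem~\ref{thm:random}, applied with $m'$ arbitrarily close to $\omega$.
\end{proof}

\subsection{Further Examples}

\begin{example}[Two-component Gaussian mixture]
Let $x_i=\sqrt\beta f_i\theta+z_i$, where $f_i$ is a hidden uniform sign and $z_i\sim N(0,I)$. The data are $K$-concentrated, with $A=[\sqrt\beta\,\theta\ \ I]$. By rotation invariance of the noise, the law of $M$ depends on $f=(f_i)$ only through $\|f\|$. The spiked model is the case of Gaussian $f$, where $\|f\|^2/n\to1$, so the limits in Fact~\ref{fact:bbp} hold here too. Thus for every $\beta>\sqrt\gamma$ and every fixed $\eps>0$, we obtain a private direction $\hat v$ with $|\ip{\hat v}{\theta}|=\Omega(\min\{\eps,1\})$. Up to a swap of the two labels, the sign of $\ip{x}{\hat v}$ then classifies a fresh point with a constant advantage over guessing.
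\end{example}

\begin{example}[Arbitrary Gaussian covariance]
Let $x_i\sim N(0,\Sigma)$ with $\|\Sigma\|=O(1)$ and $d=O(n)$. Then $\lambda_1(M)=O(1)$ with probability tending to one. Suppose that $\lambda_1(M)-\lambda_2(M)$ is bounded away from zero with probability tending to one. Theorem~\ref{thm:random} with $\theta=u$ gives correlation $\Omega(\eps)$ with the top sample eigenvector for every fixed $\eps\le1$. The algorithm needs no knowledge of the rest of the spectrum.
\end{example}

\begin{thebibliography}{99}

\bibitem[Applegate and Kannan(1991)]{AK91}
D.~Applegate and R.~Kannan. Sampling and integration of near log-concave functions. In \emph{STOC}, 1991.

\bibitem[{arXiv:2612.34609}(2026)]{Pure26}
Pure privacy for structured problems in polynomial time. arXiv:2612.34609, 2026.

\bibitem[Baik et~al.(2005)]{BBP05}
J.~Baik, G.~Ben~Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Annals of Probability}, 33(5), 2005.

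\bibitem[Baik and Silverstein(2006)]{BS06}
J.~Baik and J.~W. Silverstein. Eigenvalues of large sample covariance matrices of spiked population models. \emph{Journal of Multivariate Analysis}, 97(6), 2006.

\bibitem[Bassily et~al.(2014)]{BST14}
R.~Bassily, A.~Smith, and A.~Thakurta. Private empirical risk minimization: Efficient algorithms and tight error bounds. In \emph{FOCS}, 2014.

\bibitem[Benaych-Georges and Nadakuditi(2012)]{BGN12}
F.~Benaych-Georges and R.~R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{Journal of Multivariate Analysis}, 111, 2012.

\bibitem[Bun et~al.(2014)]{BUV14}
M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. In \emph{STOC}, 2014.

\bibitem[Cai et~al.(2023)]{CWZ23}
T.~T. Cai, Y.~Wang, and L.~Zhang. Score attack: A lower bound technique for optimal differentially private learning. arXiv:2303.07152, 2023.

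\bibitem[Cai et~al.(2024)]{CXZ24}
T.~T. Cai, D.~Xia, and M.~Zha. Optimal differentially private PCA and estimation for spiked covariance matrices. arXiv:2401.03820, 2024.

\bibitem[Canonne et~al.(2019)]{CKMSU19}
C.~Canonne, G.~Kamath, A.~McMillan, A.~Smith, and J.~Ullman. The structure of optimal private tests for simple hypotheses. In \emph{STOC}, 2019.

\bibitem[Chaudhuri et~al.(2013)]{CSS13}
K.~Chaudhuri, A.~D. Sarwate, and K.~Sinha. A near-optimal algorithm for differentially-private principal components. \emph{Journal of Machine Learning Research}, 14, 2013.

\bibitem[D\"ungler and Sanyal(2026)]{DS26}
J.~D\"ungler and A.~Sanyal. Optimal rates for adaptive private $k$-PCA. arXiv:2611.12419, 2026.

\bibitem[Dwork and Lei(2009)]{DL09}
C.~Dwork and J.~Lei. Differential privacy and robust statistics. In \emph{STOC}, 2009.

\bibitem[Dwork et~al.(2006)]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

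\bibitem[Dwork et~al.(2014)]{DTTZ14}
C.~Dwork, K.~Talwar, A.~Thakurta, and L.~Zhang. Analyze Gauss: Optimal bounds for privacy-preserving principal component analysis. In \emph{STOC}, 2014.

\bibitem[Dwork et~al.(2024)]{DTZ24}
C.~Dwork, P.~Tankala, and L.~Zhang. Differentially private learning beyond the classical dimensionality regime. arXiv:2411.13682, 2024.

\bibitem[Ene and Nguyen(2026)]{EN26}
A.~Ene and H.~L. Nguyen. Gap-free differentially private PCA for Gaussian data. arXiv:2609.31614, 2026.

\bibitem[Gopi et~al.(2022)]{GLL22}
S.~Gopi, Y.~T. Lee, and D.~Liu. Private convex optimization via exponential mechanism. In \emph{COLT}, 2022.

\bibitem[Gr\"otschel et~al.(1988)]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Gu et~al.(2026)]{GKTY26}
A.~Gu, S.~Kumar, K.~Tian, and C.~Yang. Gap-free streaming PCA beyond rank-one updates: Near-optimal rates and applications to differential privacy. arXiv:2609.26508, 2026.

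\bibitem[Hardt and Price(2014)]{HP14}
M.~Hardt and E.~Price. The noisy power method: A meta algorithm with applications. In \emph{NeurIPS}, 2014.

\bibitem[Hopkins et~al.(2022)]{HKM22}
S.~B. Hopkins, G.~Kamath, and M.~Majid. Efficient mean estimation with pure differential privacy via a sum-of-squares exponential mechanism. In \emph{STOC}, 2022.

\bibitem[Hopkins et~al.(2023)]{HKMN23}
S.~B. Hopkins, G.~Kamath, M.~Majid, and S.~Narayanan. Robustness implies privacy in statistical estimation. In \emph{STOC}, 2023.

\bibitem[Jambulapati et~al.(2020)]{JLT20}
A.~Jambulapati, J.~Li, and K.~Tian. Robust sub-Gaussian principal component analysis and width-independent Schatten packing. In \emph{NeurIPS}, 2020.

\bibitem[Johnstone(2001)]{Joh01}
I.~M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. \emph{Annals of Statistics}, 29(2), 2001.

\bibitem[Kapralov and Talwar(2013)]{KT13}
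M.~Kapralov and K.~Talwar. On differentially private low rank approximation. In \emph{SODA}, 2013.

\bibitem[Kasiviswanathan et~al.(2013)]{KNRS13}
S.~P. Kasiviswanathan, K.~Nissim, S.~Raskhodnikova, and A.~Smith. Analyzing graphs with node differential privacy. In \emph{TCC}, 2013.

\bibitem[Ledoux(2001)]{Led01}
M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem[Liu et~al.(2022a)]{LKJO22}
X.~Liu, W.~Kong, P.~Jain, and S.~Oh. DP-PCA: Statistically optimal and differentially private PCA. In \emph{NeurIPS}, 2022.

\bibitem[Liu et~al.(2022b)]{LKO22}
X.~Liu, W.~Kong, and S.~Oh. Differential privacy and robust statistics in high dimensions. In \emph{COLT}, 2022.

\bibitem[Lov\'asz and Simonovits(1993)]{LS93}
L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures \& Algorithms}, 4(4), 1993.

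\bibitem[McSherry and Talwar(2007)]{MT07}
F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem[Paul(2007)]{Paul07}
D.~Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statistica Sinica}, 17(4), 2007.

\bibitem[Sturm and Zhang(2003)]{SZ03}
J.~F. Sturm and S.~Zhang. On cones of nonnegative quadratic functions. \emph{Mathematics of Operations Research}, 28(2), 2003.

\bibitem[Yun and Dudeja(2025)]{YD25}
Y.~Yun and R.~Dudeja. High-dimensional asymptotics of differentially private PCA. arXiv:2511.07270, 2025.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:limit}}\label{app:limit}

\subsection{Proof of Theorem~\ref{thm:limit}}

Write $m^2=\E\ip{\hat v}{\theta}^2$ and $P=I-\theta\theta^\top$, and define
\[
T(v,x)=\ip{v}{\theta}\ip{x}{\theta}\ip{Px}{v}.
\]
Let $p_\theta(X)$ be the density of the data. Its gradient on the sphere is $\frac{\beta}{1+\beta}\,p_\theta(X)\sum_i\ip{x_i}{\theta}Px_i$. For a fixed unit vector $v$, the function $\theta\mapsto\ip{v}{\theta}^2-1/d$ is a spherical harmonic of degree two. Its spherical Laplacian is $-2d$ times itself, and its spherical gradient is $2\ip{v}{\theta}Pv$. Apply Green's identity to this function and $p_\theta(X)$, for fixed $X$ and $v$. Then integrate over $X$ and over the law of $\hat v$ given $X$, which does not depend on $\theta$. We obtain
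\begin{equation}\label{eq:green}
d\,m^2-1=\frac{\beta}{1+\beta}\sum_{i=1}^n\E\,T(\hat v,x_i).
\end{equation}

Fix $i$, and let $\hat v'$ be the output when $x_i$ is replaced by an independent copy. Condition on $\theta$ and on both datasets. The function $v\mapsto T(v,x_i)$ is bounded in absolute value by $J=|\ip{x_i}{\theta}|\,\|Px_i\|$. Applying the definition of privacy to its positive and negative parts gives, conditionally,
\[
\E\,T(\hat v,x_i)\le\E\,T(\hat v',x_i)+(e^\eps-1)\,\E|T(\hat v',x_i)|+2\delta J.
\]
Now remove the conditioning. Given $\theta$, the variables $\hat v'$, $\ip{x_i}{\theta}$ and $Px_i$ are independent. The second is $N(0,1+\beta)$ and the third is $N(0,P)$. Hence
\[
\E\,T(\hat v',x_i)=0,\qquad\E|T(\hat v',x_i)|\le m\sqrt{1+\beta},\qquad\E J\le\sqrt{(1+\beta)d}.
\]
Substituting in \eqref{eq:green},
\[
m^2\le\beta'\,\frac nd\,(e^\eps-1)\,m+\frac1d+\frac{2\beta'\delta n}{\sqrt d}.
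\]
An inequality $m^2\le c_1m+c_2$ with $c_1,c_2\ge0$ implies $m\le c_1+\sqrt{c_2}$. \qed

\section{Proofs for Section~\ref{sec:stable}}\label{app:stable}

\subsection{Proof of Lemma~\ref{lem:structure}}\label{app:structure}

Suppose first that $\min_Wr\ge D-\eta n/2$. Then $S_{h'}(y)=b(D-\eta n/2)$ for every $h'$ and $y$, so (1) and (2) are immediate and (3) is vacuous. Assume from now on that $\min_Wr<D-\eta n/2$, and let
\[
W'=\{w\in W:r(w)<D\}.
\]
This set is convex and contains $w^\circ$. A weight outside $W'$ has objective value at least $bD$, so the inner minimum in \eqref{eq:Sh} may be replaced by an infimum over $W'$. By the definition of $D$,
\begin{equation}\label{eq:large}
\lambda_1(M_w)>\mu-a\qquad\text{for all }w\in W'.
\end{equation}

\mypar{The top eigenvectors are aligned.}
For nonzero vectors $v,v'$, let $\sin(v,v')$ be the sine of the angle between the lines they span. For unit vectors this equals $\|vv^\top-v'v'^\top\|$, so it satisfies the triangle inequality. For $w\in W'$, let $u_w$ be a unit top eigenvector of $M_w$. The constraints of $W$ give $\lambda_1(M_w)\le\mu$ and $\lambda_2(M_w)\le\mu-g/2$. Hence every unit vector $v$ satisfies
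\begin{equation}\label{eq:gap}
v^\top M_wv\le\mu-\frac g2\sin^2(v,u_w).
\end{equation}
Let $V_w$ be the set of unit vectors with $v^\top M_wv\ge\mu-2a$. It contains $\pm u_w$, and by \eqref{eq:gap} each of its elements has
\[
\sin(v,u_w)\le\sqrt{4a/g}=0.02.
\]

Let $p$ be a unit top eigenvector of $(M_w+M_{w^\circ})/2$. Since $(w+w^\circ)/2\in W'$, inequality \eqref{eq:large} gives $p^\top M_wp+p^\top M_{w^\circ}p>2\mu-2a$. Each summand is at most $\mu$, so $p\in V_w\cap V_{w^\circ}$. Also $h\in V_{w^\circ}$, by \eqref{eq:anchor} and \eqref{eq:large}. For $v\in V_w$, the chain $v,u_w,p,u_{w^\circ},h$ now shows that $\sin(v,h)\le0.08<\sin5^\circ$. Therefore
\[
\bigcup_{w\in W'}V_w=V_+\cup V_-,
\]
where $V_+$ lies within angle $5^\circ$ of $h$ and $V_-$ lies within angle $5^\circ$ of $-h$. Choose the sign of each $u_w$ so that $u_w\in V_+$.

\mypar{Proof of (3).}
Fix $w\in W'$ and $\|z\|\le\rho$, and write $f(v)=v^\top M_wv+\ip{z}{v}$. Since $u_w$ lies in the cap of $h$,
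\begin{equation}\label{eq:Hlower}
H_h(M_w,z)\ge\lambda_1(M_w)-\rho.
\end{equation}
On the other hand, for every unit vector $v$,
\begin{equation}\label{eq:inV}
f(v)\ge\lambda_1(M_w)-\rho\quad\Longrightarrow\quad v^\top M_wv\ge\lambda_1(M_w)-2\rho\quad\Longrightarrow\quad v\in V_w,
\end{equation}
where we used \eqref{eq:large} and $2\rho\le a$. The cap of $h$ does not meet $V_-$. So every unit maximizer lies in $V_w\cap V_+$, and (3) follows.

\mypar{Proof of (1).}
Let $h'$ be any unit vector. Two unit vectors in the cap of $h'$ make an angle of at most $120^\circ$, whereas $V_+$ and $V_-$ are at least $170^\circ$ apart. So this cap misses at least one of the two sets.

Suppose that it misses $V_-$. Fix $w\in W'$ and $\|z\|\le\rho$, and let $v$ be a unit vector in the cap of $h'$. If $v\in V_+$, then $v$ lies in the cap of $h$, so $f(v)\le H_h(M_w,z)$. If not, then $v\notin V_w$, and \eqref{eq:Hlower} and \eqref{eq:inV} give $f(v)<H_h(M_w,z)$. Thus $H_{h'}(M_w,z)\le H_h(M_w,z)$ for all such $w$ and $z$, and hence $S_{h'}\le S_h$. If the cap misses $V_+$, the same argument gives $S_{h'}\le S_{-h}$.

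It follows that $S=\max\{S_h,S_{-h}\}$. The substitution $v\mapsto-v$ shows that $S_{-h}(y)=S_h(-y)$.

\mypar{Proof of (2).}
Fix $w\in W'$ and vectors $z,z'$ of norm at most $\rho$. Let $v$ and $v'$ be unit maximizers in $H_h(M_w,z)$ and $H_h(M_w,z')$, and put $\Delta=v'-v$. As before, $f$ denotes the objective for $z$.

The constraint $\ip{v}{h}\ge1/2$ is slack at $v$, so $v$ is a critical point of $f$ on the sphere. That is, $2M_wv+z=2\nu v$, where
\[
\nu=f(v)-\tfrac12\ip{z}{v}\ge\lambda_1(M_w)-\tfrac32\rho\ge\mu-2a.
\]
Since $2\ip{v}{\Delta}=-\|\Delta\|^2$, we have
\[
f(v')-f(v)=2\nu\ip{v}{\Delta}+\Delta^\top M_w\Delta=-\nu\|\Delta\|^2+\Delta^\top M_w\Delta.
\]
Both $v$ and $v'$ lie in the convex cone of vectors within angle $\arcsin(0.02)$ of $u_w$, and so does $v+v'$. The vector $\Delta$ is orthogonal to $v+v'$, so $|\ip{\Delta}{u_w}|\le0.02\|\Delta\|$. By \eqref{eq:gap},
\[
f(v')-f(v)\le\Big(2a-\frac g2\,(1-0.02^2)\Big)\|\Delta\|^2\le-\frac g4\|\Delta\|^2.
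\]
Consequently,
\begin{align*}
H_h(M_w,z')&=f(v')+\ip{z'-z}{v}+\ip{z'-z}{\Delta}\\
&\le H_h(M_w,z)+\ip{z'-z}{v}+\|z'-z\|\,\|\Delta\|-\frac g4\|\Delta\|^2\\
&\le H_h(M_w,z)+\ip{z'-z}{v}+\frac{\|z'-z\|^2}{g}.
\end{align*}
This says that $H_h(M_w,z)-\|z\|^2/g$ has a supergradient at every point of the ball of radius $\rho$, so it is concave there. By \eqref{eq:params},
\[
\frac{\alpha t^2}{g}=\frac{\zeta\alpha\rho}{R^2}\le\frac\zeta4\le\frac12.
\]
Hence $\alpha H_h(M_w,ty)-\frac12\|y\|^2$ is concave on $\ball$ for each $w\in W'$. So $S_h(y)-\frac12\|y\|^2$ is an infimum of concave functions, which proves (2). \qed

\subsection{Proof of Proposition~\ref{prop:sample}}\label{app:sample}

We need a log-concave sampler with a multiplicative guarantee. The following lemma is essentially that of \citet{BST14}, which builds on the grid walk of \citet{AK91}. We include a proof because our function values are only approximate.

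\begin{lemma}\label{lem:logconcave}
Let $G$ be concave and $\ell$-Lipschitz on the centered ball $\ball$ of radius $R$ in $\R^d$, where $\ell,R\ge1$, and let $\phi\in(0,1)$. Suppose that a deterministic routine evaluates $G$ to a prescribed additive accuracy. Then one can sample from a density on $\ball$ that is within a factor $e^{\pm\phi}$ of the density proportional to $e^G$. The running time, the number of evaluations and their inverse accuracy are polynomial in $d,\ell,R$ and $1/\phi$.
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that $G(0)=0$, so $|G|\le\ell R$. We first extend $G$ to the cube $Q=[-R,R]^d$. Let $\tau(y)=\max\{1,\|y\|/R\}$, and for $\tau\ge\tau(y)$ define
\[
\Psi(y,\tau)=\tau\,G(y/\tau)-(2\ell R+2d)(\tau-1).
\]
This function is jointly concave. It is decreasing in $\tau$, because $\tau G(y/\tau)$ is $2\ell R$-Lipschitz in $\tau$. Hence $\tilde G(y)=\Psi(y,\tau(y))=\max_\tau\Psi(y,\tau)$ is concave. It agrees with $G$ on $\ball$ and has Lipschitz constant at most $\ell'=5\ell+2d$.

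For $\|x\|=R$ we have
\[
\tilde G(\tau x)\ge G(x)+\ell R\ln\tau\quad(0<\tau\le1),\qquad\tilde G(\tau x)\le G(x)-(\ell R+2d)(\tau-1)\quad(\tau\ge1).
\]
So the integral of $\tau^{d-1}e^{\tilde G(\tau x)}$ is at least $e^{G(x)}/(\ell R+d)$ over $\tau\le1$, and at most this much over $\tau\ge1$. Therefore the probability density $p\propto e^{\tilde G}$ on $Q$ gives $\ball$ mass at least $1/2$.

Divide $Q$ into equal cubical cells of side $\Delta$, where $1/\Delta$ is polynomial and $\ell'\Delta\sqrt d\le\phi/32$. Evaluate $\tilde G$ at the center of a cell to within $\phi/32$, and give the cell the exponential of this value as its weight. The normalized piecewise constant density with these weights is within $e^{\pm\phi/8}$ of $p$. Run the Metropolis walk on the cells that proposes each adjacent cell with probability $1/(4d)$.

We use the isoperimetric inequality for log-concave densities \citep{LS93}. For a union $A$ of cells, it states that the integral of $p$ over the boundary of $A$ inside $Q$ is at least $\min\{p(A),1-p(A)\}/\mathrm{diam}(Q)$. The stationary flow of the walk across a face is $\Omega(\Delta/d)$ times the integral of $p$ over that face. So the walk has conductance $\Omega(\Delta/(Rd^{3/2}))$. Every cell has stationary probability at least $e^{-\mathrm{poly}}$. By Cheeger's inequality, after polynomially many steps from a fixed cell, each cell has probability within $e^{\pm\phi/8}$ of its stationary value.

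A uniform point of the final cell thus has density within $e^{\pm\phi/4}$ of $p$. It lies in $\ball$ with probability at least $1/3$, and conditionally on this its density is within $e^{\pm\phi/2}$ of the target. Repeat up to $k$ times and output the first point in $\ball$. If all attempts fail, output a uniform point of $[-R/\sqrt d,R/\sqrt d]^d$, whose density is at most $d^{d/2}e^{2\ell R}$ times the target. For $k=O(\ell R+d\log d+\log(1/\phi))$, the total error is within $e^{\pm\phi}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
The value $H_h(A,z)$ is the maximum of a quadratic function over the intersection of a ball and a halfspace. \citet{SZ03} showed that such a maximum equals the value of an explicit semidefinite program of polynomial size. So it can be evaluated to accuracy $\phi$ in time polynomial in the size of the data and $\log(1/\phi)$. The function $w\mapsto H_h(M_w,z)$ is a maximum of affine functions, hence convex.

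It follows that $\Lambda$, $D$, $\min_Wr$ and the inner minimum in \eqref{eq:Sh} are all minima of efficiently computable convex functions over convex subsets of $[0,1]^n$. Since $\|x_i\|^2\le n$, the objectives have polynomial Lipschitz constants. Each feasible set contains the cube $[0,g/(2n)]^n$, on which $\mathrm{tr}\,M_w\le g/2$. The ellipsoid method \citep{GLS88} therefore finds feasible points of nearly optimal value, in time polynomial in the parameters and in the logarithm of the inverse accuracy. In particular, we can find $w^\circ$ and $h$ as in \eqref{eq:anchor}, and we can evaluate $S_h$.

By Lemma~\ref{lem:structure}, the function $S_h(y)-\frac12\|y\|^2$ is concave on $\ball$. Its Lipschitz constant is at most $\alpha t+R\le2R$. Use Lemma~\ref{lem:logconcave} to draw a point from a density within $e^{\pm\xi/10}$ of $\pi_+$, and multiply it by a uniform sign. The resulting proposal $y$ has density within $e^{\pm\xi/10}$ of
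\[
\tfrac12\big(\pi_+(y)+\pi_+(-y)\big)\ \propto\ e^{-\|y\|^2/2}\big(e^{S_h(y)}+e^{S_h(-y)}\big).
\]
Accept it with probability
\[
\frac{\max\{e^{S_h(y)},e^{S_h(-y)}\}}{e^{S_h(y)}+e^{S_h(-y)}}\in\big[\tfrac12,1\big],
\]
computed to within a factor $e^{\pm\xi/10}$. By part (1) of Lemma~\ref{lem:structure}, an accepted proposal has density within $e^{\pm2\xi/5}$ of $\pi$.

Each proposal is accepted with probability at least $1/3$, and the proposal density is at most $3\pi$. If $k$ proposals are all rejected, output the last one. This event has probability at most $(2/3)^k$ and contributes at most $3(2/3)^{k-1}\pi(y)$ to the output density. For $k=O(\log(1/\xi))$, the output density is within $e^{\pm\xi}$ of $\pi$.
\end{proof}

\section{Proofs for Section~\ref{sec:random}}\label{app:random}

\subsection{Proof of Lemma~\ref{lem:delete}}

Let $\mathrm{Ent}(\tau)=-\tau\ln\tau-(1-\tau)\ln(1-\tau)$. Choose $\tau\in(0,1/2)$ so small that $x=\sqrt{2K\,\mathrm{Ent}(\tau)}$ satisfies $4\tau+4x\le\rho$. Put $\eta=\tau^2$ and $k=\lceil(1-\tau)n\rceil$.

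For $I\subseteq[n]$, let $X_I$ be $X$ with the rows outside $I$ set to zero, and let $N_I=\|X_I\|/\sqrt n$. Write $N=N_{[n]}$, so that $N^2=\lambda_1(M)$. The average of $X_I$ over all sets of size $k$ is $(k/n)X$, and the corresponding variables $N_I$ all have the same law. By convexity of the norm,
\[
\E N_I\ge(1-\tau)\,\E N\qquad\text{whenever }|I|=k.
\]
Each $N_I$ is convex and $n^{-1/2}$-Lipschitz in $X$. It therefore deviates from its mean by $x$ or more with probability at most $Ke^{-2\,\mathrm{Ent}(\tau)n}$. There are at most $e^{\mathrm{Ent}(\tau)n}$ sets of size $k$, and $\mathrm{Ent}(\tau)\ge\eta$. So with probability at least $1-2Ke^{-\eta n}$, no such deviation occurs for these sets or for $[n]$.

Suppose that this event holds and that $N\le1$. For every $I$ of size $k$,
\[
N_I\ge(1-\tau)(N-x)-x\ge N-\tau-2x.
\]
If $r(w)\le\tau^2n$, then at most $\tau n$ entries of $w$ are smaller than $1-\tau$. So there is a set $I$ of size $k$ on which $w_i\ge1-\tau$, and
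\[
\sqrt{\lambda_1(M_w)}\ge(1-\tau)N_I\ge N-2\tau-2x.
\]
Since $\lambda_1(M_w)\le N^2\le1$, we conclude that
\[
\lambda_1(M)-\lambda_1(M_w)\le2\Big(N-\sqrt{\lambda_1(M_w)}\Big)\le4\tau+4x\le\rho. \qquad\qed
\]

\end{document}
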